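\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hn}{\mathbb H^n}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\baselineskip16pt

\title[Benedicks' theorem for the Heisenberg group]
{A short proof of Benedicks' theorem for the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Narayanan and Ratnakumar showed that an integrable function $f$ on the
Heisenberg group, supported in $B\times\R$, is zero if $B$ is compact and
every $\hat f(\lambda)$ has finite rank, or if $B$ has finite measure and
every $\hat f(\lambda)$ has rank one. We prove both statements by one
elementary argument, whose tools are Euclidean Fourier inversion and the
intermediate value theorem.
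\end{abstract}

\maketitle

\section{Introduction}

Among the many forms of the uncertainty principle surveyed in \cite{FS},
one of the best known is due to Benedicks \cite{B} and to Amrein and
Berthier \cite{AB}: a nonzero function on $\R^n$ and its Fourier transform
cannot both vanish outside sets of finite measure. Narayanan and Ratnakumar
\cite{NR} found a counterpart on the Heisenberg group, in which the
condition on the Fourier transform is a condition on its rank. The purpose
of this note is to give a short proof of their theorem.

We use the notation of \cite{NR}. For $z,w\in\C^n$ put
$[z,w]=\Im(z\cdot\bar w)$. The Heisenberg group $\Hn$ is $\C^n\times\R$
with the product
$$(z,t)(w,t')=\big(z+w,\;t+t'+\tfrac12[z,w]\big).$$
For each real $\lambda\neq0$ it acts unitarily on $L^2(\R^n)$ by
$$\pi_\lambda(z,t)\varphi(\xi)=e^{i\lambda t}\,
e^{i\lambda(x\cdot\xi+\frac12x\cdot y)}\,\varphi(\xi+y),\qquad z=x+iy,$$
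and the group Fourier transform of $f\in L^1(\Hn)$ is the family of bounded
operators
$$\hat f(\lambda)=\int_{\Hn}f(z,t)\,\pi_\lambda(z,t)\,dz\,dt.$$
We write $|A|$ for the Lebesgue measure of a set $A$, and identify
functions that agree almost everywhere.

\begin{Theorem}[Narayanan--Ratnakumar]\label{main}
Let $f\in L^1(\Hn)$ vanish outside $B\times\R$, where $B\subset\C^n$.
Each of the following conditions implies that $f=0$.

{\rm I.} $B$ is compact, and $\hat f(\lambda)$ has finite rank for every
$\lambda\ne0$.

{\rm II.} $|B|<\infty$, and $\hat f(\lambda)$ has rank at most one for
every $\lambda\ne0$.
\end{Theorem}

\noindent
{\bf Remark I:} In \cite{NR}, part I is proved with the spectral theorem
and the orthogonality relations for Fourier--Wigner transforms. Part II is
reduced there to a theorem of Jaming \cite{J} and Janssen \cite{Ja}, which
in turn rests on Benedicks' theorem. Vemuri \cite{V1,V2} gave two further
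proofs for $n=1$, by periodizing operators and applying Linnell's theorem
on time-frequency translates. The simplest earlier proof known to us is
that of Ghosh and Srivastava \cite{GS1} (see also \cite{GS2}), which
follows the method of \cite{AB}. It uses the Plancherel and inversion
formulas for the Weyl transform to compute the Hilbert--Schmidt norm of a
product of two projections, and then contradicts the resulting dimension
bound by constructing linearly independent twisted translates inductively.
The proofs of Vemuri and of Ghosh and Srivastava also cover the case in
which finite measure is combined with arbitrary finite rank. That case lies
beyond Theorem \ref{main}, and we do not treat it.

\medskip
\noindent
{\bf Remark II:} The proof below needs no $L^2$ theory of the Weyl
transform, no periodization, and no form of Benedicks' theorem. It shows
that, if $E$ is the set where a partial Fourier transform of $f$ is
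nonzero, then the continuous function $s\mapsto|E\cap(s-E)|$ cannot take
small positive values. Two ingredients are borrowed. The product
$F(z)F(s-z)$ comes from Jaming \cite{J} and Janssen \cite{Ja}, who compute
its Fourier transform when $F$ is an ambiguity function or a Wigner
distribution and then apply Benedicks' theorem. The continuity of the
overlap of a set with its translates is exploited, in a different way, in
\cite{AB}. What we believe to be new is the use of the operator identity
\eqref{key}, which lets the same product handle both parts, and the
replacement of Benedicks' theorem by a connectedness argument.

\medskip
We close this section with the facts we need about the Weyl transform. Fix
$\lambda\ne0$ and write $\pi(z)=\pi_\lambda(z,0)$. The group law gives
\begin{equation}\label{law}
\pi(z)\pi(w)=e^{\frac{i\lambda}2[z,w]}\,\pi(z+w).
\end{equation}
The Weyl transform and the symplectic Fourier transform of
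$H\in L^1(\C^n)$ are
$$W_\lambda(H)=\int_{\C^n}H(z)\,\pi(z)\,dz,\qquad
\widetilde H(a)=\int_{\C^n}H(z)\,e^{i\lambda[z,a]}\,dz,$$
the first integral being taken in the weak sense. The function
$\widetilde H$ is the ordinary Fourier transform of $H$ on $\R^{2n}$, up to
a rotation and a dilation by $|\lambda|$. So Fourier inversion gives,
whenever $\widetilde H$ is integrable,
\begin{equation}\label{inv}
\|H\|_\infty\le\kappa\,\|\widetilde H\|_1,\qquad
\kappa=(|\lambda|/2\pi)^{2n}.
\end{equation}
The following fact is standard (see \cite[Chapter 1]{F}). We include its
proof for completeness.

\begin{Proposition}\label{inj}
$W_\lambda$ is injective on $L^1(\C^n)$.
\end{Proposition}

\begin{proof}
Let $\varphi$ be the Gaussian $e^{-|\lambda||\xi|^2/2}$, normalized in
$L^2(\R^n)$, so that
$\langle\pi(z)\varphi,\varphi\rangle=e^{-|\lambda||z|^2/4}$. By
\eqref{law}, $\pi(a)^*\pi(z)\pi(a)=e^{i\lambda[z,a]}\pi(z)$. Hence
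$a\mapsto\langle W_\lambda(H)\pi(a)\varphi,\pi(a)\varphi\rangle$ is the
symplectic Fourier transform of $H(z)e^{-|\lambda||z|^2/4}$. If it
vanishes, then $H=0$.
\end{proof}

\section{Proof of the main result}

We begin with the most elementary of the support inequalities, which goes
back to Matolcsi and Sz\H ucs \cite{MS}; see also \cite{DS}.

\begin{Lemma}\label{supp}
Let $0\neq H\in L^1(\C^n)$. If $H$ and $\widetilde H$ vanish almost
everywhere outside sets $A$ and $S$ of finite measure, respectively, then
$\kappa|A||S|\ge1$.
\end{Lemma}

\begin{proof}
Since $|\widetilde H|\le\|H\|_1$, we have
$\|\widetilde H\|_1\le|S|\,\|H\|_1<\infty$. By \eqref{inv},
$$\|H\|_1\le|A|\,\|H\|_\infty\le\kappa|A|\,\|\widetilde H\|_1
\le\kappa|A||S|\,\|H\|_1.\qedhere$$
\end{proof}

Theorem \ref{main} will follow at once from its version for the Weyl
transform.

\begin{Theorem}\label{weyl}
Let $F\in L^1(\C^n)$ vanish outside $B$, and let $T=W_\lambda(F)$. Suppose
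that either {\rm(I)} $B$ is compact and $T$ has finite rank, or {\rm(II)}
$|B|<\infty$ and $T$ has rank at most one. Then $F=0$.
\end{Theorem}

\begin{proof}
Choose a Borel representative of $F$ with $E=\{F\ne0\}\subset B$, and put
$$H_s(z)=F(z)\,F(s-z)\,e^{\frac{i\lambda}2[z,s]}.$$
This is an integrable function of $(s,z)$. So $H_s\in L^1(\C^n)$ for almost
every $s$, and $\widetilde H_s(a)$ is measurable in $(s,a)$ and integrable
in $s$ for each $a$. By \eqref{law},
$$\pi(z)\pi(a)\pi(s-z)=e^{\frac{i\lambda}2[z,s]}\,e^{i\lambda[z,a]}\,
e^{\frac{i\lambda}2[a,s]}\,\pi(s+a).$$
Multiplying by $F(z)F(s-z)$ and integrating in $z$ and $s$, we get, for
every $a\in\C^n$,
\begin{equation}\label{key}
T\pi(a)T=W_\lambda(G_a),\quad\text{where}\quad
G_a(s+a)=e^{\frac{i\lambda}2[a,s]}\,\widetilde H_s(a).
\end{equation}

We claim that there is a single Borel set $S$ of finite measure outside
which each $G_a$ vanishes almost everywhere. Write
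$T=\sum_{j=1}^N\langle\,\cdot\,,u_j\rangle v_j$. Then
$$T\pi(a)T=\sum_{j,k=1}^N\langle\pi(a)v_j,u_k\rangle\,
\langle\,\cdot\,,u_j\rangle v_k .$$
In case (I), this formula and Proposition \ref{inj} show that the $G_a$
span a finite dimensional space. Each $G_a$ vanishes outside the compact
set $a+B+B$, so we may take for $S$ the union of these sets over a basis
chosen among the $G_a$. In case (II) we have $N=1$, so $T\pi(a)T$ is a
multiple of $T$. By Proposition \ref{inj}, $G_a$ is then a multiple of $F$,
and we may take $S=E$. This proves the claim. Enlarging $S$ if necessary,
we assume that $|S|>0$ and set $\delta=1/(\kappa|S|)$.

By the claim, \eqref{key} and Fubini's theorem, for almost every $s$ the
function $\widetilde H_s$ vanishes almost everywhere outside $S-s$. On the
other hand, $H_s$ is nonzero exactly on $E\cap(s-E)$, a set of measure
$$m(s)=\chi_E*\chi_E(s).$$
Lemma \ref{supp} therefore shows that, for almost every $s$,
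$$m(s)=0\quad\text{or}\quad m(s)\ge\delta.$$
Now $m$ is continuous, being the convolution of two $L^2$ functions. So the
null set $\{0<m<\delta\}$ is open, and hence empty. By the intermediate
value theorem, either $m\ge\delta$ on all of $\C^n$ or $m\equiv0$. As
$\int m=|E|^2<\infty$, the first alternative is impossible, and the second
gives $|E|=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\lambda\ne0$ let $f^\lambda(z)=\int_\R f(z,t)e^{i\lambda t}\,dt$. This
function is integrable, vanishes outside $B$, and satisfies
$W_\lambda(f^\lambda)=\hat f(\lambda)$. Under either hypothesis, Theorem
\ref{weyl} gives $f^\lambda=0$ for every $\lambda\ne0$. Thus the Euclidean
Fourier transform of $f$ on $\R^{2n+1}$ vanishes off a hyperplane, and so
$f=0$.
\end{proof}

\end{document}
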